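# Multiplicity and W-like entanglement on multiple $S^2$ boundaries in Chern-Simons theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwivedi, Singh, Ramadevi, Zhou and Dhara conjectured that a ring of four-punctured spheres joined by linked Wilson lines has W-like entanglement whenever fusion multiplicities are present. For $SU(N)_k$ with $k+N$ prime, we classify these states as product, GHZ or W-like, for all integrable representations and all twists. When no twist acts trivially and no line is abelian, the state is W-like exactly if two linked lines both have multiplicity. The same classification holds at all large levels, where the negativity on $n$ spheres decays as $k^{-2n-1}$ with an explicit coefficient. These results extend to arbitrarily knotted tangles, under a condition on their linking numbers. Some restriction on the level is necessary: for $N\ge3$ we give a counterexample to the conjecture at every level divisible by $N$. At large level we also treat other simple gauge groups and spheres with more punctures.

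## 1 Introduction

Entanglement among three or more parties comes in inequivalent forms [1]. A GHZ state $\sum_t\sqrt{\omega_t}\,|t,\dots,t\rangle$ becomes separable when one party is discarded. A state which leaves some entangled reduced density matrix $\rho$ is called W-like. A convenient test is the negativity [2],

$$\mathcal N=\tfrac12\left(\|\rho^\Gamma\|_1-1\right),\tag{1.1}$$

where $\Gamma$ denotes partial transposition. If $\mathcal N>0$, then $\rho$ is entangled.

Chern-Simons theory [3] assigns a multipartite state to a three-manifold with several boundaries. The case of torus boundaries was taken up in [4], and its GHZ-like and W-like patterns have been studied in [5,6]. Punctured spheres were considered in [7].

Dwivedi, Singh, Ramadevi, Zhou and Dhara [8] studied a ring of $n$ four-punctured spheres. In their necklace state $|\Psi_4\rangle$, a line in the representation $R_{2j-1}$ on sphere $j$ makes $p_j$ full twists with a line in $R_{2j}$ on sphere $j+1$. Let $a_i(t)$ be the multiplicity of $t$ in the fusion $R_i\otimes\bar R_i$. They proved that the reduced density matrices are separable in the absence of multiplicity. For a cut between spheres $r$ and $r+1$ they conjectured the converse,

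$$a_{2r}(t)>1\ \text{ for some common channel } t\quad\overset{?}{\Longrightarrow}\quad\mathcal N\neq0 .\tag{1.2}$$

Their evidence was the case $n=3$ with the Young diagram $(2,1)$, computed from the Racah matrices of [9]. We know of no later resolution of (1.2). It has evident exceptions, since a twist may act trivially and the partner line $R_{2r-1}$ may have no multiplicity. The question is whether there are others.

In the present work we answer this question without computing any Racah matrix. For $SU(N)_k$, the criterion is that both linked lines have at least three non-zero affine Dynkin labels. We prove it whenever $k+N$ is prime, and for all sufficiently large $k$ (Theorem 4). We also show that it fails at infinitely many other levels (Proposition 6). The main step is a product formula for the leading terms of certain minors in powers of $1/(k+N)$. An integrality argument then shows that these minors are non-zero at every prime $k+N$, however small.

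Section 2 contains the set-up, an exact separability criterion and the expansion of a tangle. Section 3 treats $SU(N)$. Section 4 deals with other gauge groups and more punctures, and section 5 concludes. The minors are computed in appendix A.

## 2 Set-up

The gauge group $G$ is compact, simple and simply connected, with complexified Lie algebra $\mathfrak g$. Put $\ell=k+h^\vee$, $\hbar=2\pi i/\ell$ and $q=e^\hbar$. We write $d_R$ for the quantum dimension and $C_R=\frac12(R|R+2\rho)$ for the Casimir, with long roots of squared length 2. The split Casimir $\Omega=\sum_aT^a\otimes T^a$ equals $C_s-C_R-C_{R'}$ on $s\subset R\otimes R'$.

### 2.1 Hilbert spaces and the necklace states

Let $T_j$ be any tangle of two arcs in a ball. The first arc joins punctures 1 and 2 and carries $R_{2j-1}$. The second joins punctures 3 and 4 and carries $R_{2j}$. Let $p_j$ be their linking number; its sign will not matter. In the orthonormal basis of conformal blocks,

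$$|T_j\rangle=\sqrt{d_{R_{2j-1}}d_{R_{2j}}}\ \sum_{t,x,y}F_j(t)_{xy}\,|\phi_{t,xy}\rangle .\tag{2.1}$$

Here $F_j(t)$ is an $a_{2j-1}(t)\times a_{2j}(t)$ matrix. Two unlinked arcs give $F_j(t)=\delta_{t,\mathbf 1}$.

The necklace state is obtained by gluing these $n$ balls to alternate boundaries of a planar state on $2n$ spheres [8, appendix A]. This gluing does not depend on what is inside the balls. Let $A_i(t)$ be the multiplicity space of dimension $a_i(t)$, with $i$ taken modulo $2n$. After absorbing the $3j$-phases in the bases, the result of [8] reads

$$\mathcal H_j=\bigoplus_tA_{2j-2}(t)\otimes A_{2j-1}(t),\qquad|\Psi\rangle=\sum_td_t^{\,1-n}\bigotimes_{j=1}^n|F_j(t)\rangle ,\tag{2.2}$$

where $|F_j(t)\rangle\in A_{2j-1}(t)\otimes A_{2j}(t)$. The state $|\Psi_4\rangle$ is the case in which each $T_j$ consists of $p_j$ full twists. We take $n\ge3$ throughout.

### 2.2 Separability criterion of the reduced density matrix

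Suppose $|\Psi\rangle\ne0$, and define the probabilities

$$\omega_t\propto d_t^{\,2-2n}\prod_j\|F_j(t)\|_2^2,\qquad\sum_t\omega_t=1 .\tag{2.3}$$

We call the channel $t$ *active* if $\omega_t>0$.

Keep the spheres $1,\dots,m$, where $2\le m<n$, and cut between spheres $r$ and $r+1$. Every sphere carries the label $t$, so the partial trace removes all terms off-diagonal in $t$:

$$\rho=\bigoplus_t\omega_t\ \rho^L_t\otimes|f_t\rangle\langle f_t|\otimes\rho^R_t,\qquad|f_t\rangle=|F_r(t)\rangle/\|F_r(t)\|_2 .$$

The density matrices $\rho_t^L$ and $\rho^R_t$ each live on one side of the cut. Both sides carry $t$, so $\rho^\Gamma$ is block diagonal too. The partial transpose of a pure state has trace norm equal to the square of the sum of its Schmidt coefficients. Therefore

$$\mathcal N=\frac12\sum_{t\ \rm active}\omega_t\left(\frac{\|F_r(t)\|_1^2}{\|F_r(t)\|_2^2}-1\right).\tag{2.4}$$

A term vanishes exactly when $F_r(t)$ has rank one. In that case $|f_t\rangle$ is a product vector and the block is separable. This proves the following.

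**Proposition 1.** *At every level,*

$$\boxed{\rho\text{ is separable}\iff\mathcal N=0\iff\operatorname{rank}F_r(t)=1\text{ for all active }t.}$$

*If this holds for all $n$ tangles, then $|\Psi\rangle$ has the GHZ form, with one term for each active channel.*

The unlinked states $|\Psi_1\rangle$ and $|\Psi_2\rangle$ of [8] have the same form, with identity matrices in place of $F_j(t)$ and different positive weights. The necessary condition for separability found there is therefore also sufficient. For necklaces we still have to find the ranks.

### 2.3 Expansion of a tangle in $\hbar$

We use two standard facts.

1. Over $\mathbb C[[\hbar]]$, the ribbon category of quantum group modules is equivalent to Drinfeld's category. The latter has the ordinary $\mathfrak g$-intertwiners as morphisms, monodromy $e^{\hbar\Omega}$ and associator $1+O(\hbar^2)$. A tangle is evaluated in it by applying the $\mathfrak g$ weight system to its Kontsevich integral [10].
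2. The Kontsevich integral of a tangle of arcs is group-like, and is thus the exponential of a series of connected Jacobi diagrams. The coefficient of the chord joining two arcs is their linking number [11].

A two-arc tangle with irreducible colours $V_1,V_2$ and linking number $p$ thus gives an invariant element

$$Z=\sum_u\hbar^uZ_u\in(\operatorname{End}V_1\otimes\operatorname{End}V_2)[[\hbar]].$$

Up to normalisation, the matrices $F(t)$ are its isotypic components.

Let $E_u(V)\subset\operatorname{End}V$ be the span of products of at most $u$ generators. Put

$$\mathcal E'_u=E_{u-1}(V_1)\otimes E_u(V_2)+E_u(V_1)\otimes E_{u-1}(V_2).$$

A connected diagram of degree $u$ has at most $u+1$ legs. If all of them lie on one arc, the diagram acts as a scalar by Schur's lemma. Otherwise it has at most $u$ legs on each arc, and for $u\ge2$ it cannot have $u$ legs on both. Hence

$$\log Z=\hbar p\,\Omega+\sum_{u\ge1}\hbar^u\xi_u,\qquad\xi_u\in\mathcal E'_u .$$

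Multiplying an element of $\mathcal E'_u$ on either side by an element of $E_v(V_1)\otimes E_v(V_2)$ gives an element of $\mathcal E'_{u+v}$. Exponentiating, we obtain:

**Lemma 2.** *$Z_0=1$, and $Z_u\in\dfrac{p^u}{u!}\Omega^u+\mathcal E'_u$ for $u\ge1$. In particular, $Z_u\in E_u(V_1)\otimes E_u(V_2)$.*

Ranks computed from this formal series are the true ranks at all large levels. Indeed, the rank of $F(t)$ is preserved by tensor equivalences. In the quantum group it is the rank of a matrix of rational functions of a fixed root of $q$, and a non-zero minor has finitely many zeros. For large $k$, the modules involved decompose into integrable ones exactly as they do at generic $q$.

## 3 $SU(N)$ necklaces and the adjoint channel

In this section $\ell=k+N$ and $k\ge2$. Let $\nu(R)$ be the number of non-zero affine Dynkin labels of $R$, including the zeroth label $k-R_1$, where $R_1$ is the length of the first row.

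### 3.1 Probing a tangle with a fundamental line

Consider one tangle. Write $\lambda,\mu$ for its two representations, and orient the second arc so that it carries $\bar\mu$. Let $V$ be the fundamental representation.

Take $x\in\operatorname{End}(\lambda\otimes V)$ and $y\in\operatorname{End}(\bar V\otimes\bar\mu)$. Close the first arc through the coupon $x$ and the second through $y$. Join the fundamental legs of the two coupons by two parallel lines outside the ball. Define $B(x,y)$ as the value of this diagram divided by $d_\lambda d_\mu d_V$. A similar object in matrix models is the Itzykson-Zuber pair correlator [12].

Bending legs turns $x$ into a map $\bar\lambda\otimes\lambda\to V\otimes\bar V=\mathbf 1\oplus\mathrm{adj}$, so $B$ sees only these two channels. Use the inner product $\operatorname{Tr}_q(x^\dagger x')/(d_\lambda d_V)$. A unit vector in channel $t$ then bends to $\sqrt{d_\lambda d_V/d_t}$ times a partial isometry, and similarly for $y$. Closing the diagram gives a loop $d_t$, while the normalised block in (2.1) carries $d_t^{-1/2}$. In orthonormal bases, therefore,

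$$B\cong F(\mathbf 1)\ \oplus\ d_{\rm adj}^{-1/2}F(\mathrm{adj}).\tag{3.1}$$

By Pieri's rule, $\operatorname{End}(\lambda\otimes V)$ is spanned by the projectors $P_i$ onto the diagrams $\lambda+e_i$ obtained by adding a box in row $i$. Exactly $\nu(\lambda)$ of these diagrams are integrable. So the adjoint occurs $\nu(\lambda)-1$ times in $\lambda\otimes\bar\lambda$.

If $\nu(\lambda)\le2$, a simple current rotates $\lambda$ into a rectangular or empty diagram, without changing $\lambda\otimes\bar\lambda$. Products of two rectangles are multiplicity free [13], and fusion multiplicities do not exceed the classical ones. Hence

$$\lambda\otimes\bar\lambda\text{ has a multiplicity}\iff\nu(\lambda)\ge3 .\tag{3.2}$$

For generic $q$, let $i$ run over all rows to which a box can be added, and set

$$c_i=\lambda_i+1-i,\qquad w_i=\frac{\dim(\lambda+e_i)}{N\dim\lambda}.$$

Primes denote the same quantities for $\mu$. Choose sets $I,I'$ of $s+1$ such rows, and let $\Delta$ denote the Vandermonde determinant. We prove in appendix A that

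$$\det_{i\in I,\,i'\in I'}B(P_i,P'_{i'})=(\pm p\hbar)^{\frac{s(s+1)}2}\,\Delta(c_I)\Delta(c'_{I'})\prod_{i\in I}w_i\prod_{i'\in I'}w'_{i'}\prod_{u=0}^s\beta_u+O\!\left(\hbar^{\frac{s(s+1)}2+1}\right),\tag{3.3}$$

where

$$\beta_u=\frac N{u+1}\sum_{b=0}^u\frac1{(N-b)(N-b+1)\cdots(N-b+u)}>0 .\tag{3.4}$$

The first values are

$$\beta_0=1,\qquad\beta_1=\frac N{N^2-1},\qquad\beta_2=\frac{N^2}{(N^2-1)(N^2-4)} .$$

For $p\neq0$ the leading coefficient in (3.3) is non-zero. At large $k$, the form $B$ thus has maximal rank.

### 3.2 Prime values of $k+N$

Suppose that $\ell$ is prime and does not divide $p$. We adapt the reduction modulo $q-1$ used in proofs of Chebotarëv's theorem on the minors of the Fourier matrix [14].

Let $\mathcal O$ be the ring of fractions $f/g$ with $f,g\in\mathbb Z[q]$ and $\ell\nmid g(1)$. Such a polynomial $g$ cannot vanish at $\zeta=e^{2\pi i/\ell}$. If it did, the cyclotomic polynomial $\Phi_\ell$ would divide $g$, and $\Phi_\ell(1)=\ell$ would divide $g(1)$.

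We need Le's integrality theorem [15]. For a framed link with colours $\mu_i$ and linking matrix $l_{ij}$, the invariant $J_L$ satisfies

$$J_L\prod_id_{\mu_i}\in q^{e}\,\mathbb Z[q^{\pm1}],\qquad2e=\sum_{i,j}l_{ij}(\mu_i|\mu_j)+\sum_il_{ii}(2\rho|\mu_i).\tag{3.5}$$

Let $M$ be $q^{|\lambda|/N}$ times the monodromy on $\lambda\otimes V$. Its eigenvalues are $q^{c_i}$. Define $M'$ similarly for $\mu$. Up to normalisation, $B(M^u,M'^v)$ is the invariant of a three-component link whose fundamental component has linking numbers $u$ and $v$ with the other two.

Since $(\lambda|V)\equiv-|\lambda|/N$ modulo $1$, the prefactors in $M$ and $M'$ cancel the dependence of $e$ on $u,v$ modulo integers. Every factor in Weyl's dimension formula for an integrable weight lies between $1$ and $\ell-1$. So $d_\lambda^2$, $d_\mu^2$ and $d_V^2$ are units of $\mathcal O$. It follows that

$$B(M^u,M'^v)\in q^{e_0}\mathcal O,$$

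with $e_0$ independent of $u$ and $v$. At $q=\zeta$ these functions give the values in the level-$k$ theory.

The projectors are the polynomials

$$P_i=\prod_{j\ne i}\frac{M-q^{c_j}}{q^{c_i}-q^{c_j}} .$$

Here $0<|c_i-c_j|\le\lambda_1+N-1<\ell$. Each denominator is therefore $q-1$ times a unit of $\mathcal O$, and is non-zero at $\zeta$. The minor (3.3) consequently has the form

$$q^{(s+1)e_0}(q-1)^b\,\frac{f(q)}{g(q)},\qquad b\in\mathbb Z,\quad f,g\in\mathbb Z[q],\quad f(1)\ne0,\quad\ell\nmid g(1).$$

The number $f(1)/g(1)$ is the leading coefficient in (3.3).

Now let $s<\min(\nu(\lambda),\nu(\mu))$, and choose $I,I'$ among the rows which give integrable diagrams. Then $p$, the Vandermonde factors and the weights $w_i,w'_{i'}$ are all ratios of integers prime to $\ell$. The same is true of $\beta_u$ for $u\le\min(s,2)$, because $s<\nu(\lambda)\le\min(k,N)$ gives $0<N-s$ and $N+s<\ell$.

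For $s\le2$ we conclude that $\ell\nmid f(1)$, and hence $f(\zeta)\ne0$. Thus $B$ has rank at least $s+1$ at level $k$. The same reasoning applies to $F(\mathbf 1)=B(1,1)=1+O(\hbar)$, which is therefore non-zero. With (3.1), this gives:

**Proposition 3.** *Let $s=\min(\nu(\lambda),\nu(\mu))-1$.*

- *If $p\neq0$ and $k$ is sufficiently large, then $F(\mathbf 1)\ne0$ and $\operatorname{rank}F(\mathrm{adj})=s$.*
- *If $k+N$ is prime and does not divide $p$, then $F(\mathbf 1)\ne0$ and $\operatorname{rank}F(\mathrm{adj})\ge\min(s,2)$.*

### 3.3 Classification of the necklace states

Suppose that every tangle satisfies one of the hypotheses of Proposition 3. Then the trivial channel is active, so $|\Psi\rangle\neq0$.

If $\nu(R_i)=1$ for some $i$, then $R_i$ is abelian and $R_i\otimes\bar R_i=\mathbf 1$. Only the trivial channel is present, and $|\Psi\rangle$ is a product state.

Otherwise $F_j(\mathrm{adj})\neq0$ for every $j$, so the adjoint channel is also active. If both lines of $T_r$ have $\nu\ge3$, then $F_r(\mathrm{adj})$ has rank at least two. If one of them has $\nu=2$, then (3.2) shows that every $F_r(t)$ has at most one row or at most one column. Proposition 1 now gives our main result.

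**Theorem 4.** *Consider the $SU(N)_k$ necklace state, with $k\ge2$, $n\ge3$, arbitrary integrable representations and arbitrary tangles. Assume one of the following:*

*(P) $k+N$ is prime and divides none of the $p_j$;*

*(L) all $p_j\neq0$, and $k$ exceeds a bound depending only on $N$, the representations and the tangles.*

*Then $|\Psi\rangle$ is a product state if and only if $\nu(R_i)=1$ for some $i$. In all other cases,*

$$\boxed{\rho\text{ is entangled}\iff\mathcal N>0\iff\nu(R_{2r-1})\ge3\ \text{ and }\ \nu(R_{2r})\ge3 .}$$

*The last condition says that both linked lines have fusion multiplicity. If it holds for none of the $n$ tangles, $|\Psi\rangle$ is a GHZ state with at least two terms.*

In case (L), the condition says that neither of the two Young diagrams is a rectangle.

For the twist states $|\Psi_4\rangle$ we can also treat $\ell\mid p_j$. The Casimirs in a tensor product of two irreducible $SU(N)$ representations differ by integers. The $\ell$-th power of the monodromy is therefore a scalar, and the state is a product. So at prime $k+N$ the states $|\Psi_4\rangle$ are classified for **all** representations and **all** twists.

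### 3.4 Negativity in the large $k$ limit

The weights $w_i$ at the points $c_i$ form a probability measure, a finite-$N$ version of Kerov's transition measure [16]. Let $\pi_u$ be its monic orthogonal polynomials, and put

$$h_u(\lambda)=\sum_iw_i\,\pi_u(c_i)^2 .$$

Then $h_0=1$ and $h_1=2C_\lambda/N$. Heine's formula states that

$$h_0h_1\cdots h_s=\sum_{|I|=s+1}\Delta(c_I)^2\prod_{i\in I}w_i .\tag{3.6}$$

The projectors $P_i$ are orthogonal, and their squared norms tend to $w_i$. The product of the $s+1$ largest singular values of $B$ is the operator norm of its $(s+1)$-th exterior power. By (3.3), the leading term of this exterior power has rank one, and (3.6) gives its norm. Taking ratios for consecutive $s$ and using (3.1), we find all the singular values of $F(\mathrm{adj})$:

$$\sigma_u\simeq\sqrt{N^2-1}\ \beta_u\sqrt{h_u(\lambda)h_u(\mu)}\left(\frac{2\pi|p|}k\right)^u,\qquad1\le u<\min(\nu(\lambda),\nu(\mu)).\tag{3.7}$$

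Here $\simeq$ means that the ratio of the two sides tends to one. Since $|F_j(\mathbf 1)|\to1$, we need only the remaining channels to evaluate (2.3).

The space $E_1$ contains only $\mathbf 1$ and $\mathrm{adj}$. By Lemma 2, every other component of $Z$ is $O(\hbar^2)$. The norm $\|F(t)\|_2^2$ is obtained by gluing the tangle to its mirror image through the projector onto $t$, so it is $O(\hbar^4)$. These channels therefore have $\omega_t=O(k^{-4n})$, and

$$\omega_{\rm adj}\simeq(N^2-1)^{2-3n}\prod_{j=1}^n\left(\frac{4\pi p_j}k\right)^2C_{R_{2j-1}}C_{R_{2j}} .\tag{3.8}$$

For a fundamental line linked with a symmetric one, (3.8) reproduces the asymptotics obtained in [8] from Racah matrices. In (2.4), the adjoint term is asymptotic to $\omega_{\rm adj}\,\sigma_2/\sigma_1$ and dominates the others.

**Corollary 5.** *Let all $R_i$ be non-trivial and all $p_j\ne0$. If $\lambda=R_{2r-1}$ and $\mu=R_{2r}$ are not rectangles, then as $k\to\infty$,*

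$$\boxed{\mathcal N\simeq\omega_{\rm adj}\ \frac{2\pi|p_r|}k\ \frac N{N^2-4}\sqrt{\frac{h_2(\lambda)h_2(\mu)}{h_1(\lambda)h_1(\mu)}}\ \propto\ k^{-2n-1}.}$$

### 3.5 Wilson lines carrying the representation $(2,1)$

For the example of [8], $\nu=3$ whenever $k,N\ge3$. The state is therefore W-like at every such level with $k+N$ prime and dividing no $p_j$. We have

$$c=(2,0,-2),\qquad w=\left(\frac{3(N+2)}{8N},\ \frac14,\ \frac{3(N-2)}{8N}\right),$$

which gives $h_1=3(N^2-3)/N^2$ and $h_2=3(N^2-4)/(N^2-3)$. For $n=3$ and equal twists,

$$\mathcal N\simeq\frac{3^6(N^2-3)^4}{N^3(N^2-1)^7}\left(\frac{2\pi|p|}k\right)^7 .$$

### 3.6 Counterexamples at levels divisible by $N$

Let $N\ge3$ and $k=KN$ with $K\ge1$. Let every tangle be one full twist between $\lambda=(K,\dots,K)$, written in affine Dynkin labels, and $\mu=\mathrm{adj}$. Then $\nu(\lambda)=N$ and $\nu(\mu)=3$, so both lines have multiplicity in the adjoint channel.

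We use the standard simple current $J$ which rotates the affine labels [17]. It fixes $\lambda$. The map $x\mapsto1_J\otimes x$ is thus an automorphism of $\operatorname{End}(\lambda\otimes V)$. It permutes the $N$ projectors $P_i$ cyclically, as one sees from the affine labels of $\lambda+e_i$.

In the diagram for $B$, this map adds a $J$ loop parallel to $\lambda$, on the side away from $V$. The loop crosses only the adjoint line. Its monodromy with that line is trivial, because the adjoint has zero $N$-ality. The loop can therefore be lifted off, and it contributes $d_J=1$. So $B(P_i,y)$ is independent of $i$, and $B$ has rank at most one.

The Hopf link invariant gives

$$F(\mathbf 1)=\chi_{\rm adj}(g)/d_{\rm adj},\qquad g=e^{2\pi i(\lambda+\rho)/\ell}=e^{2\pi i\rho/N}.$$

In the fundamental representation $\operatorname{Tr}g=0$. Hence $\chi_{\rm adj}(g)=|\operatorname{Tr}g|^2-1=-1$, and $F(\mathbf 1)=-1/d_{\rm adj}\ne0$. Equation (3.1) now forces $F(\mathrm{adj})=0$.

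The adjoint is the only repeated channel in $\mathrm{adj}\otimes\mathrm{adj}$, so every active channel has rank one. Finally, unitarity of the braiding gives $\sum_t\|F(t)\|_2^2=1$, whereas $|F(\mathbf 1)|<1$. Since all the tangles are identical, a second channel is active.

**Proposition 6.** *For every $N\ge3$ and every level divisible by $N$, there is a necklace state with all $p_j=1$ in which every line has fusion multiplicity, but which is a GHZ state with at least two terms.*

The smallest case is $SU(3)_3$, with every line in the adjoint.

## 4 Other gauge groups and more punctures

### 4.1 Linked lines carrying equal representations

Let $G$ be arbitrary. Consider a tangle with $p\ne0$ whose colours are $V_1=R$ and $V_2=R$ or $\bar R$. By Burnside's theorem, the spaces $E_u$ exhaust $\operatorname{End}R$. By the Poincaré-Birkhoff-Witt theorem,

$$E_u/E_{u-1}=S^u(\mathfrak g)/I_u,$$

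where $I_u$ consists of the leading symbols of the elements of degree $u$ which annihilate $R$. The antipode acts on $S^u(\mathfrak g)$ as $(-1)^u$, so $R$ and $\bar R$ have the same $I_u$.

The annihilator of a unitary representation is closed under taking adjoints. Hence $I_u$ is stable under conjugation with respect to the compact real form. The invariant bilinear form is definite on the corresponding real subspace of $S^u(\mathfrak g)$, so $S^u(\mathfrak g)=I_u\oplus I_u^\perp$.

The symbol of $\Omega^u$ is a non-zero multiple of the tensor inverse to this form. Its image $G_u$ in the tensor square of $S^u(\mathfrak g)/I_u$ is therefore non-degenerate.

Write $Z$ as a square matrix in bases adapted to the filtrations. By Lemma 2, its $(u,v)$ block is $O(\hbar^{\max(u,v)})$, and its $(u,u)$ block begins with $(p\hbar)^uG_u/u!$. Divide each row and each column of degree $u$ by $\hbar^{u/2}$. As $\hbar\to0$, the resulting matrix tends to an invertible block diagonal one. So $Z$ is invertible over Laurent series in $\hbar$, and so is each of its isotypic components. For a single clasp, this is closely related to the non-degeneracy of Rosso's form [18].

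**Proposition 7.** *Let $G$ be any simple gauge group. Suppose that $R_{2j}\in\{R_{2j-1},\bar R_{2j-1}\}$ and $p_j\ne0$ for all $j$. For all large $k$, the matrix $F_j(t)$ is invertible for every $t\subset R_{2j}\otimes\bar R_{2j}$. Consequently (1.2) and its converse both hold.*

### 4.2 Boundaries with more than four punctures

Now let each tangle contain several arcs from each of its two spheres. Each arc has adjacent endpoints and carries a non-trivial irreducible representation. Let $L_j$ be the matrix of linking numbers between the left arcs $\alpha$ and the right arcs $\gamma$ of $T_j$.

Take $A_i(t)$ to be the multiplicity space of $t$ in the product of the $R\otimes\bar R$ over the arcs on the relevant side. Equation (2.2) still holds, by decomposing this product into irreducibles. Proposition 1 is therefore unchanged.

We have $Z=1+O(\hbar)$, so the trivial channel is active at large $k$. The generators on different arcs span independent copies of the adjoint. On these copies, the adjoint component of $Z$ is $\hbar L_j+O(\hbar^2)$. Thus $\operatorname{rank}F_j(\mathrm{adj})\ge\operatorname{rank}L_j$.

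To examine the trivial channel, fix $\alpha\ne\alpha'$ and $\gamma\ne\gamma'$, and let $\langle\cdot\rangle$ be the normalised trace over all arcs. The combination

$$\langle Z\rangle\langle Z\,\Omega_{\alpha\alpha'}\Omega_{\gamma\gamma'}\rangle-\langle Z\,\Omega_{\alpha\alpha'}\rangle\langle Z\,\Omega_{\gamma\gamma'}\rangle$$

is a $2\times2$ minor of the trivial component. The generators are traceless, so a contribution to $\langle Z\,\Omega_{\alpha\alpha'}\Omega_{\gamma\gamma'}\rangle$ needs a leg on each of the four arcs. Through order $\hbar^2$, only pairs of chords can supply these legs. The pair $(\alpha\alpha')(\gamma\gamma')$ cancels against the second term. What remains is

$$c\,\hbar^2\left(L_{\alpha\gamma}L_{\alpha'\gamma'}+L_{\alpha\gamma'}L_{\alpha'\gamma}\right)+O(\hbar^3),\qquad c=(\dim\mathfrak g)^{-3}\prod_{\text{four arcs}}2C_R>0 .$$

If $L_{\alpha\gamma}L_{\alpha'\gamma'}\neq0$, this permanent and the corresponding determinant of $L$ cannot both vanish. Either the trivial or the adjoint channel then has rank at least two.

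**Proposition 8.** *Suppose that every $L_j$ is non-zero, and that $L_r$ has two non-zero entries in different rows and different columns. Then $\mathcal N>0$ at all large levels, for every simple gauge group, including $SU(2)$.*

## 5 Conclusion and discussion

The entanglement type of a necklace state is decided by the ranks of the matrices $F_j(t)$. Multiplicity makes a higher rank possible but does not guarantee it. For $SU(N)$ we showed that the adjoint channel has rank at least two whenever both linked lines have multiplicity, provided the level is large or $k+N$ is prime and the linking number is admissible. Only the linking numbers enter the criterion and the leading negativity. At levels divisible by $N$, a simple current can remove the adjoint channel altogether.

We have not listed all exceptional composite levels, and the bound in case (L) is not explicit. Tangles with vanishing linking number also remain open, as do pairs of different representations for groups other than $SU(N)$.

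## A Computing the minors

We prove (3.3). Passing to orthogonal polynomials to separate the orders of $\hbar$ is analogous to the treatment of kernel matrices in the flat limit [19].

**Reduction to ordinary traces.** For an intertwiner $x$ of $\lambda\otimes V$ and $A\in\operatorname{End}\lambda$, put

$$x[A]=\operatorname{Tr}_\lambda\big(x\,(A\otimes1)\big)/\dim\lambda\ \in\operatorname{End}V .$$

Transposition identifies $y$ with an intertwiner of $\mu\otimes V$, and $Z$ with an element $\sum Z'\otimes Z''$ of $\operatorname{End}\lambda\otimes\operatorname{End}\mu$. It preserves the filtration and reverses the sign of $\Omega$. Lemma 2 therefore still holds, up to the sign of $p$. Define

$$B^0(x,y)=\frac1N\sum\operatorname{Tr}_V\big(x[Z']\,y[Z'']\big).$$

In Drinfeld's category, the bending maps, the pairing of the two copies of $V\otimes\bar V$ and the quantum dimensions reduce to their classical forms at $\hbar=0$. Hence

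$$B(x,y)=B^0(Ux,U'y)\tag{A.1}$$

for linear maps $U,U'=1+O(\hbar)$.

**Orthogonality.** Let $E_{ab}$ be the $\mathfrak{gl}_N$ generators on $\lambda$, and let $e_{ab}$ be the matrix units on $V$. The operator $X=\sum E_{ab}\otimes e_{ba}$ equals $c_i$ on $\lambda+e_i$, and differs from $\Omega$ by a scalar. Write $\pi_u$ for $\pi_u(X)$, and note that $u\le N-1$.

We claim that $\pi_u[A]=0$ for $A\in E_{u-1}(\lambda)$. To see this, take copies of $V$ numbered $0,\dots,v$ and define

$$Y_v=\operatorname{Tr}_\lambda\big(\pi_u(X_0)X_1\cdots X_v\big)/\dim\lambda\ \in\operatorname{End}V^{\otimes(v+1)} .$$

The entries of $Y_v$ are the values of $\pi_u[\,\cdot\,]$ on products of $v$ generators. By Schur-Weyl duality, $Y_v$ is a combination of permutations. It is therefore determined by the numbers $\operatorname{Tr}(Y_v\sigma)$ with $\sigma\in S_{v+1}$.

Suppose inductively that $Y_0=\dots=Y_{v-1}=0$. Commutators lower the degree, so the $v$ generators in $\operatorname{Tr}(Y_v\sigma)$ may be reordered freely. Each cycle of $\sigma$ not containing $0$ then gives a Casimir operator, which is a scalar on $\lambda$. The cycle containing $0$, of length $b+1\le v+1$, gives $X^b$. Thus $\operatorname{Tr}(Y_v\sigma)$ is a multiple of

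$$N\sum_iw_i\,\pi_u(c_i)\,c_i^{\,b}.$$

This vanishes for $b<u$, which proves $Y_v=0$ for $v<u$ and hence the claim. For $v=u$, the same argument gives

$$\operatorname{Tr}(Y_u\sigma)=\begin{cases}Nh_u,&\sigma\text{ a cycle of length }u+1,\\0,&\text{otherwise.}\end{cases}\tag{A.2}$$

Combining the claim with Lemma 2, we obtain

$$B^0(\pi_u,\pi'_v)=O\big(\hbar^{\max(u,v)}\big),\qquad B^0(\pi_u,\pi'_u)=\frac{(\pm p\hbar)^u}{u!\,N}\operatorname{Tr}(Y_uY'_u)+O(\hbar^{u+1}).\tag{A.3}$$

**The diagonal coefficients.** For a partition $\eta$ of $u+1$, let $\Pi_\eta$ be the isotypic projector on $V^{\otimes(u+1)}$. Let $D_\eta$ and $f_\eta$ be the dimensions of the corresponding $GL_N$ and symmetric group representations. Since $u+1\le N$, all $D_\eta$ are non-zero.

We have $\operatorname{Tr}(\Pi_\eta\sigma)=D_\eta\chi_\eta(\sigma)$. The character of a long cycle is $(-1)^b$ on the hook $\eta_b=(u+1-b,1^b)$, and zero on all other shapes. Orthogonality of characters therefore solves (A.2):

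$$Y_u=\frac{Nh_u}{u+1}\sum_{b=0}^u\frac{(-1)^b}{D_{\eta_b}}\,\Pi_{\eta_b}.$$

Now $\operatorname{Tr}\Pi_\eta=D_\eta f_\eta$, and the hook-content formula gives

$$\frac{f_{\eta_b}}{D_{\eta_b}}=\frac{(u+1)!}{(N-b)(N-b+1)\cdots(N-b+u)} .$$

Substituting in (A.3) yields

$$B^0(\pi_u,\pi'_u)=(\pm p\hbar)^u\beta_u\,h_uh'_u+O(\hbar^{u+1}),\tag{A.4}$$

with $\beta_u$ as in (3.4).

**The determinant.** Consider a minor of size $s+1$ of the matrix $B^0(\pi_u,\pi'_v)$. By (A.3), each term in its expansion has order at least $s(s+1)/2$. This order is attained only when the rows and columns are both $\{0,\dots,s\}$, and then only by the product of the diagonal entries.

Finally,

$$P_i=\sum_u\frac{w_i\,\pi_u(c_i)}{h_u}\,\pi_u,\qquad\det_{i\in I,\ 0\le u\le s}\pi_u(c_i)=\Delta(c_I).$$

In the Cauchy-Binet expansion, the factors $h_uh'_u$ from (A.4) cancel, and we obtain (3.3) for $B^0$. All minors of $B^0$ of this size are $O(\hbar^{s(s+1)/2})$, so the maps $U,U'$ in (A.1) do not alter the leading term. This proves (3.3).
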